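\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}

\title[Structural Stability without Linear Splittings]
      {Shadowing and Structural Stability\\ without Linear Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardes and Messaoudi proved that weighted shifts on $\ell_p$ and $c_0$
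with the shadowing property are structurally stable, and asked whether the
two notions agree for all invertible operators on Banach spaces. We will
prove that structural stability always implies shadowing, with no
restriction on the conjugacies. We will also prove the converse for every
invertible operator on every closed subspace of $\ell_p$
($1 \leq p < \infty$) or $c_0$. Earlier stability theorems require the
unimodular eigenspaces to be complemented. Ours does not, and it gives
structurally stable operators that are neither generalized hyperbolic nor
pseudo-hyperbolic. On arbitrary Banach spaces, we will show that an
invertible operator has the shadowing property if and only if its direct
sum with a certain weighted shift is structurally stable.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $T$ be an invertible operator on a Banach space $X$. Recall that $T$
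has the {\em shadowing property} if to each $\eps > 0$ there corresponds
$\delta > 0$ such that, whenever
$$
\|x_{n+1} - Tx_n\| \leq \delta \ \text{ for all } n \in \Z,
$$
some $x \in X$ satisfies $\|x_n - T^nx\| < \eps$ for all $n \in \Z$.
The operator $T$ is {\em structurally stable} if, for every bounded
Lipschitz map $\varphi : X \to X$ whose supremum norm $\|\varphi\|_\infty$
and Lipschitz constant $\Lip(\varphi)$ are small enough, there is a
homeomorphism $h$ of $X$ with
$$
h \circ T = (T + \varphi) \circ h.
$$
It is {\em strongly structurally stable} if, in addition,
$\|h - I\|_\infty$ can be made arbitrarily small by taking these two
quantities small enough.

\smallskip
Hyperbolic operators are strongly structurally stable by the work of
Hartman \cite{Har}, Palis \cite{Pal} and Pugh \cite{Pug}. The first
nonhyperbolic examples are due to Bernardes and Messaoudi
\cite[Theorem~9]{BM1}, who showed that an invertible weighted shift on
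$\ell_p(\Z)$ ($1 \leq p < \infty$) or $c_0(\Z)$ is structurally stable
as soon as it has the shadowing property. They asked whether shadowing
implies structural stability in general and whether the converse holds
\cite[Question~13]{BM1}, and also whether an expansive structurally stable
operator must be hyperbolic \cite[Question~15]{BM1}. In \cite{BM2} they
extended their theorem to the generalized hyperbolic operators of
\cite{BCDMP,CGP}, and asked whether every structurally stable operator
is generalized hyperbolic. Bayart \cite{Bay} proved that strong structural
stability and shadowing are equivalent for weighted shifts.

\smallskip
The closest earlier work is that of Messaoudi, Tofanin Neto, Saavedra and
Tsokanos \cite{MTST}. To describe it, let $\T$ denote the unit circle.
By a theorem of Dragi\v{c}evi\'c and Pituk \cite{DP1}, $T$ has the
shadowing property exactly when $\lambda - T$ is onto for every
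$\lambda \in \T$. The {\em pseudo-hyperbolic} operators are those for
which, moreover, all the kernels $\ker(\lambda - T)$, $\lambda \in \T$,
are complemented. They include the generalized hyperbolic ones.
It is proved in \cite{MTST} that
$$
\text{pseudo-hyperbolicity} \ \Longrightarrow \
\text{strong structural stability} \ \Longrightarrow \ \text{shadowing},
$$
and in \cite{MTST,Pit} that shadowing does not imply pseudo-hyperbolicity.
Without complementation, shadowing is known to be equivalent to topological
stability \cite{DP2}, but that notion provides only a semiconjugacy.

\smallskip
We will improve both of the displayed implications. The proof of the second
one in \cite{MTST} depends on the bound for $h - I$. In Section~\ref{Nec}
we dispense with it:
{\it Every structurally stable operator on a Banach space has the
shadowing property.}
This answers the second half of Question~13 of \cite{BM1}, as well as
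Question~15.

\smallskip
Our main result, proved in Section~\ref{Sub}, extends the theorem of
Bernardes and Messaoudi from weighted shifts to all operators:
{\it Let $X$ be a closed subspace of $\ell_p$ $(1 \leq p < \infty)$ or of
$c_0$. For an invertible operator on $X$, the shadowing property,
structural stability and strong structural stability are equivalent.}
It follows that for $1 < p < \infty$, $p \neq 2$, there are strongly
structurally stable operators on $\ell_p$ that are not pseudo-hyperbolic.
In particular, the question of \cite{BM2} has a negative answer.

\smallskip
We do not decide whether shadowing implies structural stability on every
Banach space. However, we show in Section~\ref{Crit} that it does so up to
a direct summand:
{\it For every Banach space $X$ there is a vector-valued weighted shift $B$
such that an invertible operator $T$ on $X$ has the shadowing property if
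and only if $T \oplus B$ is structurally stable.}

\smallskip
The usual construction of $h$ applies the contraction principle to a linear
right inverse of the linearized conjugacy equation. Shadowing alone gives
only a continuous right inverse, and uniqueness of the fixed point is lost.
We use instead an iteration in which every step can be undone if the earlier
steps are known. This produces a homeomorphism between spaces of convergent
sequences. To return to $X$, we store the whole sequence of approximations
in a quotient of $X$, which we call a register. Registers are easy to
obtain in $c_0$. For $\ell_p$ they are constructed in Section~\ref{Reg}.
The use of convergent sequences was suggested by Toru\'nczyk's work on
factors of normed spaces \cite{Tor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

We write $\N = \{1,2,\ldots\}$, $\N_0 = \N \cup \{0\}$ and
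$t_+ = \max\{t,0\}$. Operators are linear and bounded. Shadowing and
structural stability do not depend on the field of scalars, and the complex
spaces $\ell_p$ and $c_0$ are isomorphic over $\R$ to the real ones.
We therefore regard all spaces as real in the proofs. Expressions such as
$\lambda - T$, with $\lambda \in \C$, refer to complexifications.

\smallskip
The map $T + \varphi$ is a homeomorphism when
$\Lip(\varphi) < \|T^{-1}\|^{-1}$. We will also use the following known
results.
\begin{itemize}
\item [(F1)] An invertible operator $T$ has the shadowing property if and
only if $\lambda - T$ is onto for all $\lambda \in \T$
\cite[Theorem~2.2]{DP1}. (The real case follows from the complex one,
because the complexification of $T$ is $T \oplus T$ over $\R$.)
\item [(F2)] Every surjective operator $q : G \to Y$ between Banach spaces
has a continuous right inverse $R$ with $\|R(y)\| \leq M\|y\|$ for some
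$M > 0$ \cite{BG}.
\item [(F3)] If $E$ and $X$ are separable infinite-dimensional Banach spaces
and $\eta > 0$, there is a homeomorphism $\kappa : E \times X \to E$ with
$\|\kappa(b,x) - b\| \leq \eta$ for all $b,x$. Indeed, $E$ and $X$ are
homeomorphic to $\ell_2$ \cite{Kad}, and for an $\ell_2$-manifold $E$ the
projection $E \times \ell_2 \to E$ is a near-homeomorphism
\cite{AS,Sch} (see also \cite[Chapter~2]{Sak}).
\end{itemize}

Let $A(\lambda) = A_0 + \lambda A_1$, where $A_0,A_1$ are operators and
$\|A_1\| \leq 1$. Suppose that each $y$ has a preimage under
$A(\lambda_0)$ of norm at most $M\|y\|$. Given $x_0$, choose $x_j$ with
$A(\lambda_0)x_j = -A_1x_{j-1}$ and $\|x_j\| \leq M^j\|x_0\|$.
For $|\lambda - \lambda_0| < 1/M$,
\begin{equation}\label{series}
x(\lambda) = \sum_{j=0}^\infty (\lambda - \lambda_0)^j x_j
\quad \text{satisfies} \quad A(\lambda)x(\lambda) = A(\lambda_0)x_0.
\end{equation}

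Successive approximations will be indexed by superscripts. For a sequence
$v = (v^m)_{m \in \N_0}$ in $X$ and $k \leq m$, let $d(v;k,m)$ be the
diameter of $\{v^k,\ldots,v^m\}$, let $d(v;k,\infty) = \sup_m d(v;k,m)$,
and let
$$
v^{(m)} = (v^0,\ldots,v^{m-1},v^m,v^m,\ldots)
$$
be the sequence stopped at time $m$. We denote by $c(X)$ the space of
convergent sequences with the supremum norm, by $v^\infty$ the limit of
$v \in c(X)$, and by $c_0(X)$ the subspace where $v^\infty = 0$.

\smallskip
Continuity will often be checked by the following {\em tail principle}.
A map from a metrizable space into an $\ell_p$-sum of Banach spaces is
continuous if and only if its coordinates are continuous and the norms of
its tails tend to zero uniformly on compact sets. The same holds for
$c(X)$, with $d(v;k,\infty)$ in place of the norm of the tail.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

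\section{Structural stability implies shadowing}\label{Nec}

\begin{theorem}\label{Necessity}
Every structurally stable operator $T$ on a Banach space $X$ has the
shadowing property.
\end{theorem}

The proof uses a finite-rank perturbation that creates an eigenvector and
an eigenfunctional at the same time. Perturbations that create one or the
other appear in \cite[Theorem~6 and Lemma~10]{BM1}.

\begin{lemma}\label{Rank}
Let $\lambda \in \T \setminus \{1\}$ be such that $\lambda - T$ is neither
onto nor bounded below. Put $\F = \R$ if $\lambda = -1$, and $\F = \C$
otherwise. Arbitrarily close to $T$ there is an operator $T'$ such that
$$
T'J = J\mu \quad \text{and} \quad gT' = \mu g
$$
for some root of unity $\mu \in \F \setminus \{1\}$, some injective real
operator $J : \F \to X$ and some surjective real operator $g : X \to \F$.
\end{lemma}

\begin{proof}
Let $\delta > 0$ be small. Implied constants will depend only on $T$ and
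$\lambda$. Neither $\lambda - T$ nor its adjoint is bounded below. Hence
there are a root of unity $\mu$ with $|\mu - \lambda| \leq \delta$, a unit
vector $v \in X_\C$ and a unit functional $g$ on $X_\C$ such that
$\|Tv - \mu v\|$ and $\|gT - \mu g\|$ are at most $\delta$. If
$\lambda = -1$, we take $\mu = -1$ and $v,g$ real. Restrict $g$ to $X$
and put $Jz = \operatorname{Re}(zv)$. Then
\begin{equation}\label{approx}
TJ - J\mu = O(\delta) \quad \text{and} \quad gT - \mu g = O(\delta).
\end{equation}

We claim that $J$ has a left inverse $J'$ and $g$ has a right inverse $g'$,
both of norm $O(1)$. This is clear for $\F = \R$. If $\F = \C$ and
$|z| = 1$, then $\{z,\mu z\}$ is a real basis of $\C$ whose coordinate
functionals are $O(1)$, and $\|J(\mu z)\| \leq \|T\|\|Jz\| + O(\delta)$.
Thus $1/2 \leq \|J\| = O(\|Jz\| + \delta)$, so $J$ is bounded below
uniformly for small $\delta$. The same argument applies to the adjoint of
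$g$. Since $\F$ has real dimension at most two, the claim follows.

We may also assume that $gJ$ commutes with $\mu$. Indeed, if $\F = \C$ and
$N$ is the conjugate-linear part of $gJ$, then
$(\bar\mu - \mu)N = gJ\mu - \mu gJ = O(\delta)$ by (\ref{approx}).
Replacing $J$ by $J - g'N$ removes this part and preserves both
(\ref{approx}) and the claim.

Now put $T_1 = T - (TJ - J\mu)J'$ and $E = gT_1 - \mu g$. Then
$T_1J = J\mu$, $E = O(\delta)$ and $EJ = 0$. The operator
$T' = T_1 - g'E$ satisfies both identities, and $T' - T = O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Necessity}]
For every small $y \in X$, the map $x \mapsto Tx + y$ is conjugate to $T$
and so has a fixed point. Hence $I - T$ is onto. Suppose that $T$ fails
the shadowing property. By (F1), the closed set
$$
\Sigma = \{\lambda \in \T : \lambda - T \text{ is not onto}\}
$$
is nonempty, and it does not contain $1$. So some $\lambda \in \Sigma$ is
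a limit of points $\lambda_k \in \T \setminus \Sigma$. If $\lambda - T$
were bounded below, the operators $\lambda_k - T$ would eventually be
invertible with uniformly bounded inverses, and $\lambda - T$ would be
invertible. Therefore Lemma~\ref{Rank} applies.

Take $T',\mu,J,g$ as in that lemma, and let $n \geq 2$ be the order of
$\mu$. Choose $v \neq 0$ in the range of $J$ so small that its $T'$-orbit,
which has exactly $n$ points, lies in the open unit ball. Choose
$r \in (0,1)$ smaller than the distance from $v$ to
$\{0,T'v,\ldots,(T')^{n-1}v\}$, and $e \in X$ with $g(e) \neq 0$.
Let $\pi$ be the radial retraction onto the closed unit ball, which is
$2$-Lipschitz. Define
$$
\varphi(x) = (T' - T)\pi(x) + \min\{\|x - v\|, (r - \|x - v\|)_+\}\, e
$$
and $S = T + \varphi$. Both $\|\varphi\|_\infty$ and $\Lip(\varphi)$ are
at most $2\|T' - T\| + \|e\|$, so we can arrange that $S$ is conjugate to
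$T$. The set of fixed points of $S^n$ is then homeomorphic to
$\ker(I - T^n)$, and hence connected. It contains $0$ and $v$. However,
for $x$ close to $v$,
$$
g(S^nx) = g(x) + \mu^{n-1}\|x - v\|\, g(e).
$$
Thus $v$ is an isolated fixed point of $S^n$, a contradiction.
\end{proof}

Expansive operators with the shadowing property are hyperbolic
\cite[Theorem~1]{BM1}. We thus obtain the following result, proved in
\cite{MTST} under the assumption of strong structural stability.

\begin{corollary}
Every expansive structurally stable operator on a Banach space is
hyperbolic.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A criterion for structural stability}\label{Crit}

We say that a Banach space $D$ is a {\em register} for $X$ if, for every
$\eps > 0$, there are a metrizable space $\Theta$ and a map
$\tau : \Theta \times c(X) \to D$ with the following properties:
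\begin{itemize}
\item [(R1)] $\tau(\theta,v)$ does not change when a constant sequence is
added to $v$, and $\tau$ maps $\Theta \times c_0(X)$ homeomorphically
onto $D$.
\item [(R2)] $\|\tau(\theta,v) - \tau(\theta,w)\|
\leq \eps\,(1 + \|v - w\|_\infty)$.
\item [(R3)] For $k \leq m$,
$$
\|\tau(\theta,v^{(m)}) - \tau(\theta,v^{(k)})\|
\leq \eps\, d(v;k,m) + \alpha_k(\theta),
$$
where $\alpha_k \to 0$ uniformly on compact subsets of $\Theta$.
\end{itemize}

\begin{remark}\label{Linear}
If there is an isomorphic embedding $J : c_0(X) \to D$, then $D$ is a
register for $X$. Indeed, scale $J$ so that $\|J\| \leq \eps/2$, let
$\Theta = D/J(c_0(X))$, and let $R : \Theta \to D$ be given by (F2).
Then $\tau(\theta,v) = R(\theta) + J(v - v^\infty)$ satisfies (R1)--(R3)
with $\alpha_k = 0$.
\end{remark}

\begin{theorem}\label{Criterion}
Let $T$ be an invertible operator on a Banach space $X$, and let $D$ be a
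register for $X$. Suppose that there is an operator $f : X \to D$ such that
$$
(\lambda - T, f) : X_\C \to X_\C \oplus D_\C
$$
is onto for every $\lambda \in \T$. Then there are $\eps, K > 0$ such that,
for every bounded $\varphi : X \to X$ with $\Lip(\varphi) \leq \eps$, some
homeomorphism $h$ of $X$ satisfies
$$
h \circ T = (T + \varphi) \circ h \quad \text{and} \quad
\|h - I\|_\infty \leq K\|\varphi\|_\infty.
$$
In particular, $T$ is strongly structurally stable.
\end{theorem}

The proof rests on a lifting lemma, for which we use a version of the play
operator from the theory of hysteresis \cite{KP}. A sequence
$(a^m)_{m \geq k}$ {\em follows} $(x^m)_{m \geq k}$ {\em at distance}
$s > 0$ if $\|x^k - a^k\| \leq s$ and, for $m > k$, the point $a^m$ is
obtained by moving $a^{m-1}$ straight towards $x^m$ by the length
$$
t^m = (\|x^m - a^{m-1}\| - s)_+.
$$
Note that $\|x^m - a^m\| \leq s$, with equality when $t^m > 0$.

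\begin{lemma}\label{Follow}
If $x^k,\ldots,x^m$ lie in a closed ball of radius $r \leq s/3$, then
$t^{k+1} + \cdots + t^m \leq 6r$.
\end{lemma}

\begin{proof}
Let $z$ be the center of the ball, so that $\|a^k - z\| \leq s + r$.
Suppose that $k < l \leq m$ and $t = t^l > 0$. Then
$\|a^l - z\| \geq s - r$ and $a^l = (sa^{l-1} + tx^l)/(s+t)$, whence
$$
\|a^{l-1} - z\| - \|a^l - z\|
\geq \frac{t}{s+t}\,(\|a^{l-1} - z\| - r)
\geq \frac{t\,(s + t - 2r)}{s+t} \geq \frac{t}{3}.
$$
These decrements add up to at most $2r$.
\end{proof}

The next lemma is our substitute for a linear right inverse. The important
point is that each term of the lift depends only on the past. Without this
requirement, Lipschitz lifting along arcs is related to the work of Freeman
and Gartland on Lipschitz-free spaces \cite{FG}.

\begin{lemma}\label{Lift}
Let $q : G \to Y$ be a surjective operator between Banach spaces. There are
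$C > 0$ and a rule that assigns to every sequence $y$ in the closed unit
ball of $Y$ a sequence $g$ in $G$, in such a way that $g^m$ is a continuous
function of $y^0,\ldots,y^m$ and
$$
qg^m = y^m, \qquad \|g^m\| \leq C, \qquad
\|g^m - g^k\| \leq C\big(d(y;k,m) + 10^{-k}\big) \quad (k \leq m).
$$
\end{lemma}

\begin{proof}
Take $R$ and $M$ from (F2), and put $A = 2M$. We first define an operation
at a scale $s > 0$. It acts on pairs $(\eta,\delta) \in G^2$ such that
\begin{equation}\label{adm}
\|\eta\| \leq As, \qquad \|q\eta\| \leq s, \qquad
\|\delta\| \leq A\|q\delta\|.
\end{equation}
Put $e = q(\eta + \delta)$, $t = \|q\delta\|$,
$t' = (\|e\| - s)_+ \leq t$, $N = \|\eta + \delta\|$ and $b = A(s + t')$.
Then $N \leq A(s+t)$ and $\|R(e)\| \leq b/2$. Let
$$
\xi = (1 - \mu)(\eta + \delta) + \mu R(e), \quad \text{where } \
\mu = \frac{(N - b)_+}{\max\{N,b\} - b/2}.
$$
We have $q\xi = e$, $\|\xi\| \leq b$ and
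$\|\xi - \eta - \delta\| \leq \mu(N + b/2) \leq 3(N - b)_+$.
The result of the operation is the pair
$$
\eta' = \frac{s}{s+t'}\,\xi, \qquad \delta' = \frac{t'}{s+t'}\,\xi.
$$
It depends continuously on $(\eta,\delta)$. Moreover,
$\|q\delta'\| = t'$, the new pair satisfies (\ref{adm}), and
\begin{equation}\label{defect}
\eta' + \delta' - \eta - \delta \in \ker q, \qquad
\|\eta' + \delta' - \eta - \delta\| \leq 3A(t - t').
\end{equation}

We run this operation at the scales $s_i = 10^{1-i}$, $i \in \N_0$.
Put $\eta_i^m = 0$ if $m = 0$ or $i > m$. At time $m \geq 1$, let
$\delta_{m+1}^m = R(y^m - y^{m-1})$. For $i = m, m-1, \ldots, 0$, let
$(\eta_i^m,\delta_i^m)$ be the result of the operation at scale $s_i$
applied to $(\eta_i^{m-1},\delta_{i+1}^m)$. Define
$$
g^m = R(y^0) + \sum_{l=1}^m \delta_0^l + \sum_{j \geq 0} \eta_j^m,
\qquad b_i^m = g^m - \sum_{j \geq i} \eta_j^m,
\qquad t_i^m = \|q\delta_i^m\|.
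$$
If we add (\ref{defect}) over the scales $s_0,\ldots,s_{i-1}$, the bounds
telescope. For $m \geq 1$ and $i \leq m + 1$, we get
\begin{equation}\label{speed}
q(b_i^m - b_i^{m-1}) = q\delta_i^m, \qquad
\|b_i^m - b_i^{m-1}\| \leq \|\delta_i^m\| + 3At_i^m \leq 4At_i^m.
\end{equation}
The case $i = m+1$ gives $qg^m = y^m$ by induction. For $i \leq m$ we obtain
$qb_{i+1}^m - qb_i^{m-1} = q(\eta_i^{m-1} + \delta_{i+1}^m)$.
Therefore $(qb_i^m)_{m \geq i}$ follows $(qb_{i+1}^m)_{m \geq i}$ at
distance $s_i$, with steps of length $t_i^m$.

Now fix $k \leq m$ and let $r = d(y;k,m) \leq 2$. Take the largest
$i \leq k$ with $r \leq s_i/5$. Then $s_i \leq 50r + 10^{1-k}$.
For $k \leq l \leq m$,
$$
\|qb_{i+1}^l - y^k\| \leq r + \sum_{j > i} s_j \leq s_i/3.
$$
By Lemma~\ref{Follow} and (\ref{speed}), $\|b_i^m - b_i^k\| \leq 8As_i$.
Hence
$$
\|g^m - g^k\| \leq 8As_i + 2A\sum_{j \geq i} s_j
\leq 11A\,(50r + 10^{1-k}).
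$$
Since $\|g^0\| \leq M$, the case $k = 0$ also bounds $\|g^m\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
Give $Y = X \oplus D$ the maximum norm. We begin with a space of Green
kernels, in the spirit of \cite{DP1}. Let $G$ be the Banach space of all
$g : \Z \to X$ such that $\|g\| = \sup_n (1 + n^2)\|g(n)\|$ is finite and
$$
\big(g(n+1) - Tg(n),\, fg(n)\big) = 0 \quad \text{for all } n \neq 0.
$$
Let $qg = (g(1) - Tg(0), fg(0))$. The operator $q : G \to Y$ is onto.
Indeed, given $y \in Y$, formula (\ref{series}) and a smooth partition of
unity give a smooth map $x : \T \to X_\C$ with
$(\lambda - T,f)x(\lambda) = y$. Then
$$
g(n) = \operatorname{Re}\, \frac{1}{2\pi}
       \int_0^{2\pi} e^{int} x(e^{it})\, dt
$$
defines $g \in G$ with $qg = y$.

Let $C$ be the constant of Lemma~\ref{Lift} for $q$. Fix
$0 < \eps < \|T^{-1}\|^{-1}$ with $\eps(1 + 4C) \leq 1$, and take $\Theta$
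and $\tau$ for this $\eps$. We prove the theorem with $K = 4C$.
Conjugating by a dilation, we may assume that $\|\varphi\|_\infty = 1$.

Let $\Omega = (\Theta \times c(X))^\Z$ with the product topology. We will
define a homeomorphism $H : (\theta_n,v_n)_n \mapsto (\theta_n,w_n)_n$ of
$\Omega$ by the equations
\begin{equation}\label{iter}
w_n^0 = v_n^0, \qquad
w_n^{m+1} = v_n^{m+1} + \sum_{l \in \Z} g_l^m(n - l).
\end{equation}
Here $(g_l^m)_m$ is the lift given by Lemma~\ref{Lift} of the sequence
\begin{equation}\label{data}
y_l^m = \big(\varphi(w_l^m),\
  \tau(\theta_l,w_l^{(m)}) - \tau(\theta_l,v_l^{(m)})\big).
\end{equation}
The sum in (\ref{iter}) involves only superscripts up to $m$. So, given
$\theta$ and either one of $v$ and $w$, these equations determine the other
one recursively. Since $\sum_n (1+n^2)^{-1} < 4$, induction and (R2) give
\begin{equation}\label{bound}
\|w_n^m - v_n^m\| \leq 4C \quad \text{and} \quad \|y_n^m\| \leq 1.
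\end{equation}
Thus the recursion is well defined. The series in (\ref{iter}) converge
uniformly, so each term produced depends continuously on the given point of
$\Omega$.

We must show that the sequences produced are convergent. Let the given
point range over a compact set $\mathcal{K} \subset \Omega$. For a sequence
$z = (z^m)$ that depends on this point, put
$$
\osc(z) = \lim_{k \to \infty}\, \sup_{\mathcal{K}}\, d(z;k,\infty).
$$
Let $r = \sup_n \osc(w_n - v_n)$, which is finite by (\ref{bound}). For
each $l$, one of the numbers $\osc(v_l)$ and $\osc(w_l)$ is zero, so the
other is at most $r$. By (R3) and $\Lip(\varphi) \leq \eps$, we have
$\osc(y_l) \leq \eps r$. Lemma~\ref{Lift} now gives
$\osc(g_l) \leq C\eps r$. By (\ref{iter}) and dominated convergence,
$$
r \leq \sup_n \sum_{l \in \Z} \frac{\osc(g_l)}{1 + (n-l)^2} \leq 4C\eps r.
$$
Hence $r = 0$. By the tail principle, the sequences produced lie in $c(X)$
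and depend continuously on the given point. This argument applies in both
directions, so $H$ is a homeomorphism of $\Omega$. It commutes with the
shift of the index $n$.

Let $m \to \infty$ in (\ref{iter}) and (\ref{data}). The difference
$\rho_n = w_n^\infty - v_n^\infty = \sum_l g_l^\infty(n-l)$ satisfies
\begin{equation}\label{limit}
(\rho_{n+1} - T\rho_n,\, f\rho_n) = qg_n^\infty
= \big(\varphi(w_n^\infty),\ \tau(\theta_n,w_n) - \tau(\theta_n,v_n)\big).
\end{equation}
For a homeomorphism $S$ of $X$, let $\Omega_S$ consist of all
$(\theta_n,v_n)_n \in \Omega$ such that
$$
v_{n+1}^\infty = S(v_n^\infty) \quad \text{and} \quad
fv_n^\infty = \tau(\theta_n,v_n) \quad \text{for all } n \in \Z.
$$
By (\ref{limit}), $H$ maps $\Omega_T$ onto $\Omega_{T+\varphi}$.
Moreover, the map $e_S : (\theta_n,v_n)_n \mapsto v_0^\infty$ is a
homeomorphism from $\Omega_S$ onto $X$. Indeed, from $x = v_0^\infty$ we
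recover $v_n^\infty = S^nx$, and by (R1) we recover
$(\theta_n, v_n - v_n^\infty)$ continuously from $fS^nx$.
Since $e_S$ conjugates the shift to $S$, the homeomorphism
$h = e_{T+\varphi} \circ H \circ e_T^{-1}$ conjugates $T$ to $T + \varphi$.
By (\ref{bound}), $\|h - I\|_\infty \leq 4C$.
\end{proof}

For a Banach space $E$, consider the weighted shift on $E$-valued sequences
given by
\begin{equation}\label{shift}
(Bz)_n = 2z_{n+1} \ \ (n \geq 0), \qquad
(Bz)_n = \tfrac12 z_{n+1} \ \ (n < 0).
\end{equation}

\begin{theorem}\label{Stable}
Let $X$ be any Banach space, let $E = c_0(X)$, and let $B$ be the shift
$(\ref{shift})$ on $c_0(\Z;E)$. For an invertible operator $T$ on $X$, the
following assertions are equivalent:
\begin{itemize}
\item [\rm (i)] $T$ has the shadowing property;
\item [\rm (ii)] $T \oplus B$ is strongly structurally stable;
\item [\rm (iii)] $T \oplus B$ is structurally stable.
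\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $W = X \oplus c_0(\Z;E)$. Since $c_0(W)$ is
isomorphic to $E$, Remark~\ref{Linear} shows that $E$ is a register for
$W$. For $\lambda \in \T$, the equation $(\lambda - B)z = y$ reads
$$
z_{n+1} = \tfrac12(\lambda z_n - y_n) \ \ (n \geq 0), \qquad
z_n = \lambda^{-1}(\tfrac12 z_{n+1} + y_n) \ \ (n < 0).
$$
Both recursions contract by the factor $1/2$. Thus, for a null sequence $y$
and any prescribed $z_0$, the solution is a null sequence. By (F1),
Theorem~\ref{Criterion} applies to $T \oplus B$ with $f(x,z) = z_0$.

\smallskip
\noindent (ii) $\Rightarrow$ (iii) is trivial, and
(iii) $\Rightarrow$ (i) follows from Theorem~\ref{Necessity} and (F1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The spaces $\ell_p$ as registers}\label{Reg}

Fix $1 \leq p < \infty$. Since $\ell_p$ contains no copy of $c_0$,
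Remark~\ref{Linear} does not apply to it, and we need a nonlinear
construction.

\begin{theorem}\label{Register}
The space $\ell_p$ is a register for every separable infinite-dimensional
Banach space $X$.
\end{theorem}

We need two lemmas. The first gives polar coordinates on $\ell_p$ with no
singularity at the origin. It relies on Bessaga's technique of noncomplete
norms \cite{Bes}.

\begin{lemma}\label{Polar}
There is a metric space $U$ such that, for every $\eta > 0$, some
homeomorphism $\beta_\eta : U \times (0,\infty) \to \ell_p$ satisfies:
\begin{itemize}
\item [\rm (a)] $\big|\,\|\beta_\eta(u,r)\| - r\,\big| \leq 2\eta$;
\item [\rm (b)] $\|\beta_\eta(u,r) - \beta_\eta(u,r')\| = |r - r'|$
whenever $r,r' \geq \eta$;
\item [\rm (c)] $\|\beta_\eta(u,r) - \beta_\eta(u,r')\|
\leq |r - r'| + \eta \min\{4,\, 15\,|\log(r/r')|\}$ for all $r,r'$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the norm $\omega(x) = \sup_{n \in \N} 4^{-n}|x_n|$ on
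$\ell_\infty$ and the path $\gamma(t) = ((1 - 2^nt)_+)_{n \in \N}$,
$t \geq 0$. This path is $\frac12$-Lipschitz for $\omega$ and vanishes for
$t \geq 1/2$. For $t > 0$ it lies in $\ell_p$, where its speed is at most
$2/t$. Given $y \in \ell_p$, the equation $t = \omega(y - \gamma(t))$ has
a unique solution $t \geq 0$, by the contraction principle. The solution
is continuous in $y$, and it is positive because
$\gamma(0) \notin \ell_p$. Hence, with
$U = \{u \in \ell_p : \omega(u) = 1\}$, the map
$(u,t) \mapsto tu + \gamma(t)$ is a homeomorphism from
$U \times (0,\infty)$ onto $\ell_p$. Note that $\|u\| \geq 1$ on $U$, and
that $\omega(tu + \gamma(t)) \leq t + (1-t)/2 \leq 1$ for $t \leq 1$.

The radial map
$$
\Phi(y) = \big(\min\{\|y\|,1\} + \omega(y)\big)\frac{y}{\|y\|},
\qquad \Phi(0) = 0,
$$
is a $5$-Lipschitz homeomorphism of $\ell_p$. Define
$\beta(u,r) = \Phi(tu + \gamma(t))$, where $t = r$ for $r \geq 1$ and
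$t = r^{1/\|u\|}$ for $r \leq 1$. If $r \geq 1$, then
$\beta(u,r) = (1+r)u/\|u\|$. If $r \leq 1$, then $\|\beta(u,r)\| \leq 2$,
and the speed of $\beta(u,r)$ with respect to $\log r$ is at most
$5(\|u\| + 2/t)\,t/\|u\| \leq 15$. So we may take
$\beta_\eta(u,r) = \eta\,\beta(u,r/\eta)$.
\end{proof}

Let $\ell_p^{>}$ denote the set of sequences in $\ell_p$ with strictly
positive terms, with the norm topology. The second lemma stores an element
of $\ell_1^{>}$ in a bounded subset of $\ell_p$. Its proof is a variant of
the Mazur map that works with tails, as do the homeomorphisms of Kadec.

\begin{lemma}\label{Cell}
There are a metrizable space $Q$ and a constant $L > 0$ such that, for every
$\eta \in (0,1]$, some homeomorphism
$\chi : Q \times (0,\infty) \times \ell_1^{>} \to \ell_p$ satisfies:
\begin{itemize}
\item [\rm (a)] $\big|\,\|\chi(u,\rho,\zeta)\| - \rho\,\big| \leq \eta$;
\item [\rm (b)] if $\rho \leq 1$ and $\zeta_l = \zeta'_l$ for $l \leq k$,
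then
$$
\|\chi(u,\rho,\zeta) - \chi(u,\rho,\zeta')\|
\leq L \sum_{l > k} (\zeta_l + \zeta'_l) + 2^{-k}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi(t) = (1 - e^{-t})^{p+1}$, a homeomorphism from $[0,\infty)$ onto
$[0,1)$. Then $\psi(t) \leq t^p$ and $\psi' \leq (p+1)(1 - \psi)$.
The function
$$
\phi(t) = \psi'(t)^{1/p} = (p+1)^{1/p}(1 - e^{-t})e^{-t/p}
$$
has its derivative in $L_p(0,\infty)$. For a nonnegative $z \in \ell_1$,
put $t_l = \sum_{i \geq l} z_i$ and
$$
E_0(z) = (1 - \psi(t_1))^{1/p}, \qquad
E_l(z) = (\psi(t_l) - \psi(t_{l+1}))^{1/p} \quad (l \geq 1).
$$
We have $\sum_{i \geq l} E_i(z)^p = \psi(t_l)$ for $l \geq 1$. By the tail
principle, $E = (E_l)_{l \geq 0}$ is a homeomorphism onto the set of
nonnegative unit vectors $e \in \ell_p(\N_0)$ with $e_0 > 0$. Moreover,
for $l \geq 1$, $E_l(z) = 0$ exactly when $z_l = 0$.

Let $\hat z = (z_1,\ldots,z_k,0,\ldots)$ and $t = t_{k+1}$. For
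$1 \leq l \leq k$, the numbers $E_l(z)$ and $E_l(\hat z)$ are the
$L_p$-norms of $\phi(\cdot + t)$ and $\phi$ on $[t_{l+1} - t, t_l - t]$.
These intervals do not overlap, so
$$
\sum_{l=1}^k |E_l(z) - E_l(\hat z)|^p
\leq \|\phi(\cdot + t) - \phi\|_p^p \leq t^p\|\phi'\|_p^p.
$$
Together with the two inequalities for $\psi$, this gives
\begin{equation}\label{trunc}
|\log E_0(z) - \log E_0(\hat z)| \leq 2t, \qquad
\|E(z) - E(\hat z)\| \leq (3 + \|\phi'\|_p)\,t.
\end{equation}

Put $\eta_l = 2^{-l-3}\eta$ for $l \geq 0$. Given $\rho > 0$ and
$\zeta \in \ell_1^{>}$, let $z_l = (\zeta_l - \eta_l)_+$ and
$$
r_0 = \rho E_0(z), \qquad
r_l = \min\{\zeta_l,\eta_l\} + \rho E_l(z) \quad (l \geq 1).
$$
The map $(\rho,\zeta) \mapsto r$ is a homeomorphism onto
$\ell_p^{>}(\N_0)$. Its inverse is determined by
$$
\rho E(z) = \big(r_0, (r_1 - \eta_1)_+, (r_2 - \eta_2)_+, \ldots\big),
\qquad \zeta_l = \min\{r_l,\eta_l\} + z_l.
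$$
Let $Q = U^{\N_0}$ and
$\chi(u,\rho,\zeta) = (\beta_{\eta_l}(u_l,r_l))_{l \geq 0}$.
By Lemma~\ref{Polar}(a) and the tail principle, $\chi$ is a homeomorphism
onto $\ell_p(\ell_p)$, which is isometric to $\ell_p$. The norm of its
$l$-th block differs from $\rho E_l(z)$ by at most $3\eta_l$. This
proves (a).

For (b), let $z',r'$ correspond to $\zeta'$, and put
$\Delta_l = |E_l(z) - E_l(z')|$. We compare the blocks by means of
Lemma~\ref{Polar}. If $1 \leq l \leq k$, then either $r_l = r'_l$ or both
numbers are at least $\eta_l$, so the $l$-th blocks are at distance at most
$\Delta_l$. For $l > k$ the distance is at most $\Delta_l + 5\eta_l$, and
for $l = 0$ it is at most $\Delta_0 + 2|\log(E_0(z)/E_0(z'))|$.
Since $z$ and $z'$ have the same truncation $\hat z$, (b) follows from
(\ref{trunc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Register}]
We will store the increments of $v$ by means of (F3). The maps of
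Lemma~\ref{Cell} will store summable sequences that force $v$ to converge.

Fix $\eps \in (0,1)$. For $j,m \in \N$, let $\chi_j$ be given by
Lemma~\ref{Cell} with $\eta = 2^{-j}$, and let
$\kappa_m : \ell_p \times X \to \ell_p$ be given by (F3) with
$\eta = 2^{-m}\eps$. Let $\Theta$ be the product space with elements
$$
\theta = (u,\rho,\xi,b) \in
Q^\N \times \ell_p^{>} \times (\ell_1^{>})^\N \times \ell_p(\ell_p).
$$
Define the following continuous functions of $\rho$:
$$
N_j = \Big(\sum_{i \geq j} (\rho_i + 2^{-i})^p\Big)^{1/p}, \qquad
\nu_j = \Big(\frac{\eps}{N_j} - 1\Big)_+, \qquad
\eps_j = \frac{2^{-j}\eps}{1 + \nu_j}.
$$
The sequence $(\nu_j)$ is nondecreasing and tends to infinity uniformly on
compact sets.

Given $\theta \in \Theta$ and $v \in c(X)$, let $(a_j^m)_m$ follow
$(\nu_jv^m)_m$ at distance $1$, starting from $a_j^0 = \nu_jv^0$. Let
$t_j^m$ be the lengths of its steps. Put
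\begin{equation}\label{zeta}
\zeta_{j,m} = \xi_{j,m} + \eps_jt_j^m \ \ (m \geq j), \qquad
\zeta_{j,m} = \xi_{j,m} \ \ (m < j).
\end{equation}
The set
$$
C_m = \big\{x \in X : \|\nu_j(v^{m-1} + x) - a_j^{m-1}\|
      < 1 + \zeta_{j,m}/\eps_j \text{ for all } j \leq m\big\}
$$
is open and convex, and it contains both $0$ and $v^m - v^{m-1}$. It is
defined by finitely many continuous convex inequalities that are strict
at $0$. Hence its Minkowski functional $\mu_m(x)$ is jointly continuous in
$x$ and in the parameters. The map $x \mapsto x/(1 - \mu_m(x))$ is a
homeomorphism from $C_m$ onto $X$, with inverse
$x \mapsto x/(1 + \mu_m(x))$. Let $x_m$ be the image of $v^m - v^{m-1}$
under this map, and define
\begin{equation}\label{tau}
\tau(\theta,v) = \Big(\big(\chi_j(u_j,\rho_j,\zeta_j)\big)_{j \in \N},\
                 \big(\kappa_m(b_m,x_m)\big)_{m \in \N}\Big).
\end{equation}
We regard this as an element of $\ell_p(\ell_p) \oplus_p \ell_p(\ell_p)$,
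which is isometric to $\ell_p$.

\smallskip
Let us prove (R1). Adding a constant to $v$ changes neither $\zeta$ nor
$x$, so we may normalize by $v^0 = 0$ instead of $v^\infty = 0$. We claim
that $(\rho,\xi,v) \mapsto (\rho,\zeta,x)$ is then a homeomorphism onto
$\ell_p^{>} \times (\ell_1^{>})^\N \times X^\N$. By Lemma~\ref{Follow},
\begin{equation}\label{tail}
\sum_{m > k} t_j^m \leq 6\nu_j\, d(v;k,\infty)
\quad \text{whenever } \ \nu_j\, d(v;k,\infty) \leq 1/3.
\end{equation}
So $\zeta_j \in \ell_1^{>}$, and the map is continuous by the tail
principle. Conversely, let $(\rho,\zeta,x)$ be given. The set $C_m$ depends
only on $\rho$, $\zeta$ and $v^0,\ldots,v^{m-1}$. Thus $v$ is determined
recursively by
$$
v^m = v^{m-1} + \frac{x_m}{1 + \mu_m(x_m)},
$$
and then $\xi$ is determined by (\ref{zeta}). Since
$v^m - v^{m-1} \in C_m$, we have $0 < \xi_{j,m} \leq \zeta_{j,m}$.
Furthermore, for $k \geq j$,
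$$
\nu_j\, d(v;k,\infty) \leq 2 + \sum_{m > k} t_j^m
\leq 2 + \frac{1}{\eps_j}\sum_{m > k} \zeta_{j,m}.
$$
Taking first $j$ and then $k$ large, we see that $d(v;k,\infty) \to 0$
uniformly when $(\rho,\zeta,x)$ ranges over a compact set. The claim now
follows from the tail principle. The same principle, with
Lemma~\ref{Cell}(a) and the bound in (F3), shows that the right-hand side of
(\ref{tau}) is a homeomorphism in the variables $(u,\rho,\zeta,b,x)$.
This proves (R1).

\smallskip
Now fix $\theta$. By Lemma~\ref{Cell}(a), the blocks $\chi_i$ with
$i \geq j$ have joint norm at most $N_j$, whatever $v$ is. The blocks
$\chi_j$ with $\nu_j = 0$ do not depend on $v$, and $N_j < \eps$ when
$\nu_j > 0$. The blocks $\kappa_m$ jointly stay within $\eps$ of $b$.
Hence
$$
\|\tau(\theta,v) - \tau(\theta,w)\| \leq 4\eps
\quad \text{for all } v,w \in c(X).
$$

It remains to compare $\tau(\theta,v^{(k)})$ and $\tau(\theta,v^{(m)})$ for
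$k \leq m$. Put $r = d(v;k,m)$. The two sequences give the same $x_l$ and
$\zeta_{j,l}$ for $l \leq k$. So the blocks $\kappa_l$ contribute at most
$2^{1-k}$ to the difference. If $\nu_jr > 1/3$, then
$N_j < \eps/\nu_j < 3\eps r$, so all such blocks $\chi_j$ together
contribute at most $6\eps r$. Finally, suppose that $\nu_j > 0$ and
$\nu_jr \leq 1/3$. Then $\rho_j \leq 1$. We apply (\ref{tail}) to the two
stopped sequences and use both parts of Lemma~\ref{Cell}. The block
$\chi_j$ contributes at most $6L\,2^{-j}\eps r + \alpha_{j,k}$, where
$$
\alpha_{j,k} = \min\Big\{2L\sum_{l > k} \xi_{j,l} + 2^{-k},\
                2(\rho_j + 2^{-j})\Big\}.
$$
Altogether,
$$
\|\tau(\theta,v^{(m)}) - \tau(\theta,v^{(k)})\|
\leq 6(1 + L)\eps r + 2^{1-k} + \Big(\sum_j \alpha_{j,k}^p\Big)^{1/p}.
$$
The last term tends to zero uniformly on compact subsets of $\Theta$: use
the second bound in the minimum for large $j$, and the first for the
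finitely many remaining $j$. Thus (R2) and (R3) hold with $6(1+L)\eps$ in
place of $\eps$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
For separable $X$, Theorem~\ref{Register} allows us to let the shift $B$ of
Theorem~\ref{Stable} act on the Hilbert space $\ell_2(\Z;\ell_2)$, with the
same proof. So a single operator $B$ serves for all separable Banach spaces.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operators on subspaces of $\ell_p$ and $c_0$}\label{Sub}

\begin{theorem}\label{Main}
Let $Z = \ell_p$ $(1 \leq p < \infty)$ or $Z = c_0$, and let $X$ be a closed
subspace of $Z$. For any invertible operator $T$ on $X$, the following
assertions are equivalent:
\begin{itemize}
\item [\rm (i)] $T$ has the shadowing property;
\item [\rm (ii)] $T$ is strongly structurally stable;
\item [\rm (iii)] $T$ is structurally stable.
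\end{itemize}
\end{theorem}

Write $K_\lambda = \ker(\lambda - T)$. We need one lemma for the case in
which these spaces are finite-dimensional, and one for the opposite case.
The first is \cite[Theorem~3.5]{MTST} for complex spaces. We include a short
proof in order to cover real scalars.

\begin{lemma}\label{Split}
Let $T$ be an invertible operator on a Banach space $X$. If $T$ has the
shadowing property and $K_\lambda$ is complemented for every
$\lambda \in \T$, then $T$ is strongly structurally stable.
\end{lemma}

\begin{proof}
By (F1), each $\lambda - T$, $\lambda \in \T$, has a linear right inverse.
Neumann series and a partition of unity give one that is smooth in
$\lambda$. The real parts of its Fourier coefficients yield operators $G_n$
on $X$ such that $\Gamma = \sum_n \|G_n\| < \infty$, $G_1 - TG_0 = I$ and
$G_{n+1} = TG_n$ for $n \neq 0$.

Let $\varphi$ be bounded, with $\Gamma\Lip(\varphi) < 1$ and
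$\|T^{-1}\|\Lip(\varphi) < 1$. The formula
$$
v_n = w_n - \sum_{l \in \Z} G_{n-l}\,\varphi(w_l)
$$
defines a continuous map $w \mapsto v$ of $X^\Z$ that commutes with the
shift. It is bijective, by the contraction principle applied to the bounded
sequence $w - v$. Its inverse is continuous. Indeed, if $v^k \to v$
coordinatewise, then $r = \sup_n \limsup_k \|w_n^k - w_n\|$ is finite and
satisfies $r \leq \Gamma\Lip(\varphi)\,r$. Since
$v_{n+1} - Tv_n = w_{n+1} - Tw_n - \varphi(w_n)$, orbits of $T$ correspond
to orbits of $T + \varphi$. On these orbits, $v_0 \mapsto w_0$ is a
conjugacy within $\Gamma\|\varphi\|_\infty$ of the identity.
\end{proof}

\begin{lemma}\label{Hump}
In the setting of Theorem~\ref{Main}, suppose that $T$ has the shadowing
property and that $K_\lambda$ is infinite-dimensional for every
$\lambda \in \T$. Then there is an operator $f : Z \to Z$ such that
$f(K_\lambda) = Z_\C$ for every $\lambda \in \T$.
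\end{lemma}

\begin{proof}
We identify $Z_\C$ with the complex sequence space. By (F1) and compactness,
there is $M$ such that each $y \in X_\C$ has a preimage of norm at most
$M\|y\|$ under each $\lambda - T$, $\lambda \in \T$. Cover $\T$ by arcs
$$
I_i = \{\lambda \in \T : |\lambda - \lambda_i| \leq 1/(20M)\},
\qquad \lambda_i \in \T, \quad 1 \leq i \leq N.
$$

Fix $i$. The unit ball of $K_{\lambda_i}$ contains an infinite $1$-separated
sequence. By (\ref{series}), its terms extend to an equicontinuous family of
maps $x : I_i \to X_\C$ with $x(\lambda) \in K_\lambda$ and
$\|x(\lambda) - x(\lambda_i)\| \leq 1/19$. The difference $v$ of two
distinct members of this family satisfies
\begin{equation}\label{section}
v(\lambda) \in K_\lambda, \qquad 1 \leq \|v(\lambda_i)\| \leq 2, \qquad
\|v(\lambda) - v(\lambda_i)\| \leq 1/9 \qquad (\lambda \in I_i).
\end{equation}
By the Arzel\`a--Ascoli theorem, we can choose $v$ so that any prescribed
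finite set of its coordinates is as small as we wish, uniformly on $I_i$.
Since $v(I_i)$ is compact, its far tails are uniformly small as well.

Put $\delta = 1/(9N)$. By induction over the pairs $(i,j)$, with
$i \leq N$ and $j \in \N$, we obtain pairwise disjoint finite sets
$A_{i,j} \subset \N$ and maps $v_{i,j}$ satisfying (\ref{section}) such that
$$
\|v_{i,j}(\lambda) - \tilde v_{i,j}(\lambda)\| \leq 2^{-j}\delta
\qquad (\lambda \in I_i).
$$
Here $\tilde v_{i,j}(\lambda)$ is the restriction of $v_{i,j}(\lambda)$ to
$A_{i,j}$. Take a norming functional for $\tilde v_{i,j}(\lambda_i)$
supported in $A_{i,j}$, and keep either the real or the imaginary parts of
its coefficients. This gives a real functional $\phi_{i,j}$ supported in
$A_{i,j}$, of norm at most $1$, with
$|\phi_{i,j}(v_{i,j}(\lambda_i))| \geq 4/9$. By (\ref{section}),
$|\phi_{i,j}(v_{i,j}(\lambda))| \geq 1/3$ on $I_i$. Define
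$$
f(z) = \Big(\sum_{i=1}^N \phi_{i,j}(z)\Big)_{j \in \N}.
$$
The supports are disjoint, so $\|f\| \leq N$ on $Z_\C$.

For $\lambda \in I_i$, let $Vz = \sum_j z_jv_{i,j}(\lambda)$ and
$\tilde Vz = \sum_j z_j\tilde v_{i,j}(\lambda)$. The operator $\tilde V$ is
bounded on $Z_\C$, and $\|V - \tilde V\| \leq \delta$. Moreover,
$f\tilde V$ is diagonal, with entries of modulus at least $1/3$, and
$\|fV - f\tilde V\| \leq 1/9$. So $fV$ is invertible. Since $V$ takes its
values in $K_\lambda$, we conclude that $f(K_\lambda) = Z_\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
(ii) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (i) is
Theorem~\ref{Necessity}.

\smallskip
\noindent (i) $\Rightarrow$ (ii): By (F1), the operators $\lambda - T$,
$\lambda \in \T$, are onto. The semi-Fredholm index is locally constant, so
the spaces $K_\lambda$ are either all finite-dimensional or all
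infinite-dimensional. In the first case we apply Lemma~\ref{Split}. In the
second case, let $f$ be the restriction to $X$ of the operator given by
Lemma~\ref{Hump}. Then $(\lambda - T,f)$ maps $X_\C$ onto
$X_\C \oplus Z_\C$ for every $\lambda \in \T$. If $Z = \ell_p$, then $Z$ is
a register for $X$ by Theorem~\ref{Register}. If $Z = c_0$, the same holds
by Remark~\ref{Linear}, because $c_0(X) \subset c_0(c_0) \cong c_0$.
Theorem~\ref{Criterion} completes the proof.
\end{proof}

For $1 < p < \infty$, $p \neq 2$, there is an invertible operator on the
complex space $\ell_p$ that has the shadowing property and is not
pseudo-hyperbolic \cite[Theorem~3.9]{MTST}. Applying Theorem~\ref{Main} to
it, we obtain the following.

\begin{corollary}
For $1 < p < \infty$, $p \neq 2$, there is a strongly structurally stable
operator on $\ell_p$ that is not pseudo-hyperbolic, and hence not
generalized hyperbolic.
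\end{corollary}

\begin{remark}
By Theorem~\ref{Necessity} and Lemma~\ref{Split}, the three assertions of
Theorem~\ref{Main} are also equivalent on every Hilbert space. More
generally, they are equivalent for every invertible operator whose spaces
$K_\lambda$, $\lambda \in \T$, are complemented.
\end{remark}

In view of Theorems~\ref{Necessity} and~\ref{Stable}, what remains of
\cite[Question~13]{BM1} is exactly the following cancellation problem.

\begin{question}
Let $T$ be an invertible operator on an arbitrary Banach space, and let $B$
be the shift of Theorem~\ref{Stable}. If $T \oplus B$ is structurally
stable, must $T$ be structurally stable?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
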